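\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[left=1in,top=1in,right=1in]{geometry}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{A short proof of the lower bound for balanced circuits\\ in rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Four elements of a uniform rank-three oriented matroid are balanced if their circuit has two signs of each kind. Extending a theorem of Streltsova and Wagner on spherical point sets, Zeng showed that $n$ elements always contain at least
\[ \frac14 \Bigl\lfloor\frac{n}{2}\Bigr\rfloor \Bigl\lfloor\frac{n-1}{2}\Bigr\rfloor \Bigl\lfloor\frac{n-2}{2}\Bigr\rfloor \Bigl\lfloor\frac{n-3}{2}\Bigr\rfloor \]
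balanced quadruples. We give a short proof that uses only the chirotope axiom and Lagrange interpolation in one variable. It follows the polynomial method by which OpenAI proved Hill's conjecture, but replaces the local nondegeneracy argument of that method by a sum with a single nonzero term.
\end{abstract}

\section{Introduction}

Take $n$ points on the sphere $\mathbb{S}^2$, no three on a great circle, and join every two by the shorter great-circle arc. Two arcs $p_1p_2$ and $p_3p_4$ with four distinct endpoints cross exactly when a positive combination of $p_1,p_2$ equals a positive combination of $p_3,p_4$. The four points are then called a \textit{balanced quadruple}. By a theorem of Streltsova and Wagner~\cite{SW}, the number of balanced quadruples is never less than
\begin{equation*}
H(n) = \frac14 \Bigl\lfloor\frac{n}{2}\Bigr\rfloor \Bigl\lfloor\frac{n-1}{2}\Bigr\rfloor \Bigl\lfloor\frac{n-2}{2}\Bigr\rfloor \Bigl\lfloor\frac{n-3}{2}\Bigr\rfloor .
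\end{equation*}

This statement involves only the signs of determinants, so it makes sense for oriented matroids. A \textit{uniform rank-three oriented matroid} $M=(E,\chi)$ is a finite set $E$ with an alternating map $\chi:E^3\to\{-1,0,+1\}$ that is nonzero on triples of distinct elements and obeys the \textit{chirotope axiom}: whenever the products
\begin{equation*}
\chi(b_1,a_2,a_3)\chi(a_1,b_2,b_3),\qquad \chi(b_2,a_2,a_3)\chi(b_1,a_1,b_3),\qquad \chi(b_3,a_2,a_3)\chi(b_1,b_2,a_1)
\end{equation*}
are all nonnegative, so is $\chi(a_1,a_2,a_3)\chi(b_1,b_2,b_3)$. The \textit{circuit} on distinct elements $a,b,c,d$ consists of the signs
\begin{equation*}
X_a = \chi(b,c,d),\quad X_b = -\chi(a,c,d),\quad X_c = \chi(a,b,d),\quad X_d = -\chi(a,b,c).
\end{equation*}
Listing the elements in another order either keeps or reverses all four signs. The quadruple is \textit{balanced} if two signs are positive and two are negative. For points on the sphere, with $\chi=\operatorname{sign}\det$, this agrees with the definition above.

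\begin{theorem}[Zeng~\cite{Zeng}]\label{main}
The number of balanced quadruples in a uniform rank-three oriented matroid with $n$ elements is at least $H(n)$.
\end{theorem}

Zeng's proof represents $M$ by pseudocircles, passes to a signed allowable sequence, and combines an energy identity with a charging argument. A second route opened when OpenAI~\cite{OpenAI} proved Hill's conjecture, that every drawing of $K_n$ has at least $H(n)$ crossings, by the polynomial method. Balko~\cite{Balko} streamlined that proof, and Schaefer and \v{S}tefankovi\v{c}~\cite{SS} adapted it to the independent odd crossing number. Salazar~\cite{Salazar} extended it to rotation systems, and Theorem~\ref{main} can be deduced from his result.

We take the second route, assuming none of these results. The space of polynomials, the Lagrange weights, the sum of squares in Section~\ref{finding} and the division that opens Section~\ref{isolating} belong to OpenAI's argument as presented by Balko. Signed crossing counts go back to Tutte~\cite{Tutte}, and the fact that rotations alone suffice for the basic identity is due to Salazar. Here that identity is immediate from the formula~\eqref{fdef}, with no cycle space or planarity argument.

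Our main contribution is the proof of Claim~\ref{nopoly}, that no nonzero polynomial of low degree vanishes on all crossings. The earlier proofs localize the identity at a vertex with a family of test polynomials, and then show that the resulting bilinear form is nondegenerate. In \cite[Lemmas~3 and~4]{Balko} this rests on an inductive interpolation theorem in two variables. We need no test polynomials, bilinear form or interpolation theorem of this kind. Instead we split the other vertices into two halves, chosen according to the given polynomial, for which the identity has exactly one nonzero term.

\section{Preliminaries}

Seen from one point of a spherical configuration, the remaining points have a cyclic order. The same holds in $M$, by the standard fact that oriented matroids of rank two are realizable (see~\cite{BLSWZ}). We include the argument.

\begin{lemma}\label{rotation}
For each $v\in E$ there is a cyclic order on $E\setminus\{v\}$, called the \textit{rotation} at $v$, in which distinct $x,y,z$ occur in this order if and only if at least two of $\chi(v,x,y)$, $\chi(v,y,z)$, $\chi(v,z,x)$ are positive.
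\end{lemma}

Write $[xy]=\chi(v,x,y)$. For distinct $r,x,y,z\neq v$, the axiom with $(a_1,a_2,a_3)=(x,r,v)$ and $(b_1,b_2,b_3)=(y,z,v)$ says that $[rx][yz]$, $[ry][zx]$, $[rz][xy]$ are not all positive. Exchanging $y$ and $z$ shows that they are not all negative. Now fix $r$, put $\varepsilon_r=1$ and $\varepsilon_x=[rx]$ for $x\neq r$, and write $x\to y$ if $[xy]=\varepsilon_x\varepsilon_y$. This tournament is transitive, since $r$ is a source and a directed triangle $xyz$ would make the three products equal. Choose angles $\theta_x\in[0,\pi)$ increasing along it. The vectors $u_x=\varepsilon_x(\cos\theta_x,\sin\theta_x)$ satisfy $\operatorname{sign}\det(u_x,u_y)=[xy]$. Their counterclockwise order is the required rotation, because three points cut a circle into three arcs, at most one of which exceeds a semicircle.

For a finite set $S\subset\mathbb{R}$ and $s\in S$, define the nonzero weight $\lambda_S(s)=\prod_{t\in S\setminus\{s\}}(s-t)^{-1}$.

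\begin{lemma}\label{lagrange}
If $g$ is a polynomial of degree at most $|S|-2$, then $\sum_{s\in S}\lambda_S(s)g(s)=0$.
\end{lemma}

By Lagrange's interpolation formula, the sum is the coefficient of $x^{|S|-1}$ in $g(x)$.

\section{Proof}

\subsection{Reduction to odd order}

Since $H(n)=0$ for $n\leq4$, let $n\geq5$. The usual averaging argument disposes of even $n$. If $n=2m+2$, each balanced quadruple survives exactly $2m-2$ of the $2m+2$ deletions of one element, so the odd case gives at least $\frac{2m+2}{2m-2}H(2m+1)=H(2m+2)$ balanced quadruples. From now on $n=2m+1$ with $m\geq2$, so that $H(n)=\binom m2^2$. We identify $E$ with a set of $n$ real numbers.

\subsection{The crossing identity}

Call an ordered tuple $(a,b,c,d)$ of distinct elements a \textit{crossing} if $X_a=X_b=-X_c=-X_d$. Each balanced quadruple gives eight crossings, related by the exchanges
\begin{equation}\label{exchanges}
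a\leftrightarrow b,\qquad c\leftrightarrow d,\qquad (a,b)\leftrightarrow(c,d).
\end{equation}

For each $v\in E$, let $<_v$ be a linear order on $E$ that begins with $v$ and then runs once through the rotation at $v$, from any starting point. Let $s_v(x,y)$ be $+1$ if $x<_vy$, $-1$ if $y<_vx$, and $0$ if $x=y$. The function
\begin{equation*}
\rho_v(x,y,z)=s_v(x,y)+s_v(y,z)+s_v(z,x)
\end{equation*}
is alternating and equals $+1$ when $x<_vy<_vz$. For all $a,b,c,d\in E$, define
\begin{equation}\label{fdef}
f(a,b,c,d)=\rho_a(b,c,d)-\rho_b(a,c,d)-\rho_c(a,b,d)+\rho_d(a,b,c).
\end{equation}
Each exchange in \eqref{exchanges} negates $f$. In particular, $f$ vanishes when $a=b$ or $c=d$. As $v$ comes first in $<_v$, we also have
\begin{equation}\label{adjacent}
f(v,b,v,d)=-2\rho_v(v,b,d)=-2s_v(b,d)\qquad\text{for } b,d\neq v.
\end{equation}

\begin{claim}\label{support}
For distinct $a,b,c,d$, we have $f(a,b,c,d)\neq0$ if and only if $(a,b,c,d)$ is a crossing.
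\end{claim}

Write $\operatorname{maj}$ for the majority of three signs. By Lemma~\ref{rotation}, $\rho_v(x,y,z)$ is the majority of $\chi(v,x,y)$, $\chi(v,y,z)$, $\chi(v,z,x)$ for distinct $v,x,y,z$. Substituting this into \eqref{fdef}, term by term, gives
\begin{equation*}
f=-\operatorname{maj}(X_b,X_c,X_d)-\operatorname{maj}(X_a,X_c,X_d)+\operatorname{maj}(X_a,X_b,X_d)+\operatorname{maj}(X_a,X_b,X_c).
\end{equation*}
If three signs of the circuit agree, the four majorities are equal and $f=0$. Otherwise each majority is opposite to the sign it omits. Then $f=X_a+X_b-X_c-X_d$, which is nonzero exactly for a crossing.

\begin{claim}\label{identity}
Let $A,B,C,D\subseteq E$, and let $F(x_1,x_2,x_3,x_4)$ be a polynomial whose degrees in the four variables are at most $|A|-2$, $|B|-2$, $|C|-2$, $|D|-2$ respectively. Then
\begin{equation*}
\sum_{(a,b,c,d)\in A\times B\times C\times D}\lambda_A(a)\lambda_B(b)\lambda_C(c)\lambda_D(d)\,f(a,b,c,d)\,F(a,b,c,d)=0.
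\end{equation*}
\end{claim}

Indeed, $f$ is a sum of twelve terms such as $s_a(b,c)$, and each of them omits one of the four variables. For each term, sum over the omitted variable first and apply Lemma~\ref{lagrange}.

\subsection{Finding a polynomial}\label{finding}

\begin{claim}\label{poly}
If $M$ has fewer than $\binom m2^2$ balanced quadruples, then some nonzero real polynomial $P(x_1,x_2,x_3,x_4)$ of degree at most $m-2$ in each variable vanishes on all crossings.
\end{claim}

Let $\Delta=\prod_{i<j}(x_i-x_j)$, and give each tuple in $E^4$ the weight
\begin{equation*}
w(a,b,c,d)=\lambda_E(a)\lambda_E(b)\lambda_E(c)\lambda_E(d)\,f(a,b,c,d)\,\Delta(a,b,c,d).
\end{equation*}
By Claim~\ref{support}, $w$ is nonzero exactly on the crossings. The first two exchanges in \eqref{exchanges} preserve $w$, and the third negates it. So each balanced quadruple has four crossings of positive weight, and these differ only by the first two exchanges.

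Consider the polynomials of degree at most $m-2$ in each variable that are symmetric in $x_1,x_2$ and in $x_3,x_4$. They form a space of dimension $\binom m2^2$, with basis $(x_1^ix_2^j+x_1^jx_2^i)(x_3^kx_4^\ell+x_3^\ell x_4^k)$ for $0\leq i\leq j\leq m-2$ and $0\leq k\leq\ell\leq m-2$. In this space, vanishing on the crossings of positive weight is one linear condition per balanced quadruple, so there is a nonzero solution $P$. The polynomial $\Delta P^2$ has degree at most $3+2(m-2)=n-2$ in each variable. Claim~\ref{identity} with $A=B=C=D=E$ therefore gives $\sum_{E^4}wP^2=0$. No term of this sum is positive, so every term is zero, and $P$ vanishes on all crossings.

\subsection{Isolating one term}\label{isolating}

\begin{claim}\label{nopoly}
No nonzero polynomial $P(x_1,x_2,x_3,x_4)$ of degree at most $m-2$ in each variable vanishes on all crossings.
\end{claim}

Suppose $P$ does. Since $x_1-x_3$ is nonzero on crossings, we may divide $P$ by the highest possible power of it, and so assume that $P(x,y,x,z)$ is not the zero polynomial. Its degrees in $x$ and $y$ are less than $n-1$, so there are distinct $v,e_0\in E$ for which $P(v,e_0,v,z)$ is a nonzero polynomial in $z$. List the rotation at $v$ as $e_0,e_1,\dots,e_{2m-1}$, and let $k\geq1$ be least with $P(v,e_0,v,e_k)\neq0$. There are at most $m-2$ roots, so $k\leq m-1$.

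Cut the rotation at $v$ just after $e_{k+m-1}$, and split $E\setminus\{v\}$ into two sets $B$ and $D$ of size $m$ as follows, where the elements are listed in the order $<_v$:
\begin{equation}\label{split}
v,\quad \underbrace{e_{k+m},\dots,e_{2m-1}}_{D},\quad \underbrace{e_0}_{B},\quad \underbrace{e_1,\dots,e_k}_{D},\quad \underbrace{e_{k+1},\dots,e_{k+m-1}}_{B}.
\end{equation}
Apply Claim~\ref{identity} to $F=P$ with $A=B\cup\{v\}$ and $C=D\cup\{v\}$. The product $fP$ vanishes on tuples of distinct elements by Claim~\ref{support}, and it vanishes when $a=b$ or $c=d$. The only other tuples in $A\times B\times C\times D$ are those with $a=c=v$. Using \eqref{adjacent} and cancelling the factor $-2\lambda_A(v)\lambda_C(v)$, we obtain
\begin{equation*}
\sum_{b\in B,\,d\in D}s_v(b,d)\,\lambda_B(b)\lambda_D(d)\,P(v,b,v,d)=0.
\end{equation*}
By Lemma~\ref{lagrange}, the same sum without the factor $s_v(b,d)$ is also zero. Averaging the two leaves
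\begin{equation*}
\sum_{b\in B,\,d\in D,\ b<_vd}\lambda_B(b)\lambda_D(d)\,P(v,b,v,d)=0.
\end{equation*}
By \eqref{split}, the pairs in this sum are $(e_0,e_1),\dots,(e_0,e_k)$. By the choice of $k$, the last term is nonzero and all the others vanish. This is a contradiction.

\subsection{Completing the proof}

Claims~\ref{poly} and~\ref{nopoly} together show that $M$ has at least $\binom m2^2=H(n)$ balanced quadruples, which proves Theorem~\ref{main}. \qed

\end{document}
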